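\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{introductiontheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ord}{ord}
\newcommand{\NEb}{\overline{\operatorname{NE}}}
\newcommand{\Movb}{\overline{\operatorname{Mov}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

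\title{Mori dreamness of blowups along curves on quartic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\to\PP^3$ be the blowup along a smooth curve lying on a quartic surface $S$. When $S$ is smooth we give a necessary and sufficient condition, in terms of the cone of curves of $S$, for $X$ to be a Mori Dream Space. When $S$ has Du Val singularities we show that $X$ has finitely many Mori chambers, and that it is a Mori Dream Space exactly when its movable cone is rational. Both statements fail once $S$ has a triple point: we construct a curve of genus $17$ and degree $14$ whose blowup has rational nef, movable and effective cones but admits an infinite sequence of anti-flips.
\end{abstract}

\maketitle

\section{Introduction}

The Mori Dream Spaces of Hu and Keel \cite{HK} are the varieties whose movable cone is cut into finitely many chambers, each spanned by divisors that are semiample on some small modification. A smooth rational variety of Picard rank $2$ can fall short of this in three ways: a chamber may have an irrational ray, a rational movable class may be semiample on no small modification, or there may be infinitely many chambers. We study these possibilities for the blowup $X\to\PP^3$ along a smooth curve $C$ of genus $g$ and degree $d$.

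Blanc and Lamy \cite{BL} determined when $X$ is weak Fano, and Duarte Guerreiro and Zikas \cite[Subsection 3.2]{DZ} showed that $X$ is a Mori Dream Space whenever $C$ lies on a surface of degree at most $3$. On quartics this is no longer so, by an example of K\"uronya \cite{Kur}. The first main theorem of \cite{DZ} generalizes that example. It concerns general curves on quartics, for which one has a smooth quartic $S\supset C$ with $\Pic(S)=\ZZ H\oplus\ZZ C$. With $r=d^2-8(g-1)$, it says that $X$ is not a Mori Dream Space if
\begin{equation}\label{eq:Pell}\tag{$\star$}
\begin{gathered}
r\text{ is not a square},\qquad x^2-ry^2=-8\text{ has no integer solution},\\
\text{and either }d\geq16\text{ or }64-8d+2g-2\leq0.
\end{gathered}
\end{equation}
This leaves open the converse, as well as quartics that contain rational or elliptic curves, have higher Picard rank, or are singular. The related problem of when $X$ initiates a Sarkisov link is treated in \cite{Zik} for smooth cubics and in \cite{APZ} for smooth quartics of Picard rank $2$.

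Our first result decides Mori dreamness for every curve on every smooth quartic. We write $H$ for the hyperplane class and $E$ for the exceptional divisor.

\begin{introductiontheorem}[Theorem \ref{thm:smooth} \& Corollary \ref{cor:Pell}]\label{main:1}
Let $C$ be a smooth curve on a smooth quartic surface $S$, and set
\[
\mu=\min\big\{t\in\RR \,\big|\, tH-C\in\NEb(S)\big\}.
\]
Then $X$ is a Mori Dream Space if and only if $\mu\leq4$ or $\mu$ is rational.

In particular, if $\Pic(S)=\ZZ H\oplus\ZZ C$, then $X$ fails to be a Mori Dream Space if and only if \eqref{eq:Pell} holds.
\end{introductiontheorem}

The main point is sufficiency. Necessity comes from the equality $\Movb(X)=\langle H,\mu H-E\rangle$ for $\mu\geq 4$, which is stated in \cite[Subsection 4.2]{DZ} and which we obtain independently. We show that each anti-flip of $X$ contracts curves of $S$ and extracts none, so that the two-ray game on $X$ follows the Zariski decomposition of $tH-C$.

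For singular $S$ we have no such formula for the movable cone. Its irrationality nevertheless remains the only obstruction.

\begin{introductiontheorem}[Theorem \ref{thm:DuVal}]\label{main:2}
Let $C$ be a smooth curve on a quartic surface with at worst Du Val singularities. Then $X$ has finitely many small $\QQ$-factorial modifications, and their nef cones cover $\Movb(X)$. Moreover, $X$ is a Mori Dream Space if and only if $\Movb(X)$ is a rational cone.
\end{introductiontheorem}

It was left open in \cite[Section 1]{DZ} whether the blowup of $\PP^3$ along a smooth curve can have infinitely many Mori chambers. In Picard rank $2$ this is known to happen for $K$-trivial varieties \cite{HT,Ogu}, where the chambers are separated by flops. We show that it happens for blowups of $\PP^3$ as well. The same example shows that both conclusions of Theorem \ref{main:2} fail without the hypothesis on the singularities.

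\begin{introductiontheorem}[Lemma \ref{lem:cones} \& Theorem \ref{thm:infinite}]\label{main:3}
There is a smooth curve of genus $17$ and degree $14$, lying on a quartic whose only singularity is an ordinary triple point, whose blowup $X$ satisfies
\[
\Nef(X)=\langle H,7H-E\rangle,\quad \Mov(X)=\langle H,5H-E\rangle,\quad \Eff(X)=\langle E,4H-E\rangle
\]
and admits an infinite sequence of anti-flips
\[
X=X_0\dashrightarrow X_1\dashrightarrow X_2\dashrightarrow\cdots.
\]
The walls between the cones $\Nef(X_k)$ converge to the ray of $\big(7-\frac23\sqrt6\big)H-E$.
\end{introductiontheorem}

The paper is organized as follows. Section \ref{sec:prelim} collects background and describes the effect of a flip on a surface containing the flipping curves. In Section \ref{sec:DuVal} we prove Theorem \ref{main:2}, using a discriminant that drops at each anti-flip. In Section \ref{sec:smooth} we describe the flips by local pencils and deduce Theorem \ref{main:1}. Section \ref{sec:infinite} contains the example of Theorem \ref{main:3}.

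\subsection*{Notations and Conventions}
The ground field is $\CC$. The curve $C\subset\PP^3$ is always smooth and connected, $X$ is the blowup along it, and
\[
D_t=tH-E\qquad(t\in\RR),
\]
so that $D_4=-K_X$. Divisor classes keep their names under maps that are isomorphisms in codimension $1$. The cone spanned by $v_1,v_2$ is denoted $\langle v_1,v_2\rangle$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mori Dream Spaces}

A \emph{small $\QQ$-factorial modification} (SQM) of $X$ is a birational map to a normal projective $\QQ$-factorial variety $V$ which is an isomorphism in codimension $1$. We call $\Nef(V)\subset\Movb(X)$ a \emph{Mori chamber}. Distinct SQMs have disjoint ample cones. As $X$ is smooth and rational, it is a \emph{Mori Dream Space} exactly when its movable cone is the union of finitely many Mori chambers $\Nef(V)$, each spanned by divisors that are semiample on $V$. This is equivalent to finite generation of the Cox ring \cite[Proposition 2.9]{HK}, so it is invariant under SQMs. An \emph{anti-flip} is a flip of a $K$-positive extremal ray.

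We use the cone and contraction theorems, Kawamata--Viehweg vanishing, inversion of adjunction and the negativity lemma as in \cite{KM}. We also need the following results.
\begin{itemize}
\item Flips exist for $\QQ$-factorial plt pairs, a variety underlying a klt pair has a small projective $\QQ$-factorialization, and a $\QQ$-factorial klt variety with $-K$ nef and big is a Mori Dream Space \cite[Corollaries 1.4.1, 1.4.3 and 1.3.2]{BCHM}.
\item If $(V,\Delta)$ is a projective log canonical threefold pair with rational boundary and $K_V+\Delta$ is nef, then $K_V+\Delta$ is semiample \cite{KMM}.
\end{itemize}

\subsection{K3 surfaces}

A \emph{Du Val K3 surface} is a projective surface $S$ with at worst Du Val singularities whose minimal resolution $\pi\colon\tilde S\to S$ is a K3 surface. Every nef $\QQ$-divisor on $S$ is semiample \cite[Chapter 2]{Huy}. Since $\rho(\tilde S)\leq20$, the local class groups of $S$ have order at most $20$. Hence intersection numbers of Weil divisors on $S$ lie in $\frac1{20!}\ZZ$.

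\begin{lemma}\label{lem:mean}
Let $N$ be a Weil divisor with $N^2=0$ on a Du Val K3 surface $S$. Then the function $k\mapsto\chi(\OO_S(kN))$ is periodic with non-negative mean.
\end{lemma}

\begin{proof}
Write $\lceil k\pi^*N\rceil=k\pi^*N+\Phi_k$. Then $\Phi_k$ is exceptional and is the fractional part of $k\Phi_1$. The line bundle $\lceil k\pi^*N\rceil$ has direct image $\OO_S(kN)$, and no higher direct image by Kawamata--Viehweg vanishing. Thus $\chi(\OO_S(kN))=2+\frac12\Phi_k^2$, which is periodic.

The divisor $\Phi_1$ has integral degree on each exceptional curve. Let $\Sigma$ be a connected component of its support. If $\Sigma$ had type $D$ or $E$, its fundamental cycle $\theta$ would have degree $-1$ on one curve of $\Sigma$ and $0$ on the others. The coefficient of that curve in $\Phi_1$ would then be the integer $-\theta\cdot\Phi_1$, which is impossible. So $\Sigma$ is a chain of type $A_{n-1}$. Integrality of the degrees forces the coefficients along the chain to be $\{jc/n\}$, $0<j<n$, with $c$ prime to $n$.

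Let $c_k\in[0,n)$ be the residue of $kc$ modulo $n$. The part of $\Phi_k$ on $\Sigma$ has square
\[
-\sum_{j=1}^n\big(\{jc_k/n\}-\{(j-1)c_k/n\}\big)^2=-\frac{c_k(n-c_k)}{n},
\]
whose mean is $-\frac16(n-\frac1n)$. The mean of $\chi$ is therefore $2-\frac1{12}\sum_\Sigma(n-\frac1n)$. By Miyaoka's inequality \cite[Theorem 1.1]{Miy84}, disjoint chains of types $A_{n-1}$ on a K3 surface satisfy $\sum(n-\frac1n)\leq24$.
\end{proof}

\subsection{Admissible pairs and their flips}

\begin{definition}
Let $V$ be a normal projective $\QQ$-factorial threefold and $S\subset V$ a prime divisor. The pair $(V,S)$ is \emph{admissible} if it is plt, $S$ has at worst Du Val singularities, and the different $\Diff_S(0)$ vanishes. It is a \emph{K3 pair} if in addition $V$ is rational, $K_V+S\sim0$ and $S$ is a Du Val K3 surface.
\end{definition}

For a plt pair the different vanishes exactly when $V$ is smooth at all but finitely many points of $S$. A $\QQ$-Cartier Weil divisor class $G$, on $V$ or on an analytic open subset, then restricts to a Weil divisor class on $S$, and
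\begin{equation}\label{eq:res}
0\to\OO_V(G-S)\to\OO_V(G)\to\OO_S(G|_S)\to0
\end{equation}
is exact. Indeed, the first two sheaves are Cohen--Macaulay \cite[Corollary 5.25]{KM}. Their quotient is thus an $\OO_S$-module of depth $2$, and it agrees with $\OO_S(G|_S)$ outside a finite set.

\begin{definition}
An \emph{$S$-flip} is a diagram $V\xrightarrow{f}Z\xleftarrow{f^+}V^+$ of non-trivial small contractions of normal projective threefolds, with $V$ and $V^+$ $\QQ$-factorial, such that $-S$ is $f$-ample and the strict transform $S^+$ is $f^+$-ample. We also require that $K_V+S\sim_\QQ cS$ locally over $Z$, for some rational $c\geq0$. The flip is \emph{crepant} if $c=0$ near all flipping curves, and \emph{negative} if $c>0$ near all of them.
\end{definition}

Parts (2) and (3) of the next lemma are the discrepancy argument from Shokurov's special termination (see \cite{Fuj}).

\begin{lemma}\label{lem:flip}
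Let $V\dashrightarrow V^+$ be an $S$-flip of an admissible pair $(V,S)$.
\begin{enumerate}
\item $(S^+)^3>S^3$.
\item $(V^+,S^+)$ is admissible. It is a K3 pair if $(V,S)$ is.
\item If the flip is negative, then $S^+$ contains no flipped curve.
\item If $S^+$ contains no flipped curve, then the flip induces a morphism $\psi\colon S\to S^+$ contracting exactly the flipping curves. For an $\RR$-divisor class $D$ we have $D|_{S^+}=\psi_*(D|_S)$. If $-D$ is $f$-nef, the exceptional divisor $D|_S-\psi^*(D|_{S^+})$ is effective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha\colon\hat V\to V$ and $\beta\colon\hat V\to V^+$ be the projections from the normalized graph, and put $F=\alpha^*S-\beta^*S^+$. Then $F$ is exceptional over $Z$ and $-F$ is ample over $Z$. By the negativity lemma $F$ is effective, and its support is the union of the positive dimensional fibres of $\hat V\to Z$. Both projections map this support to curves, so $F\cdot(\alpha^*S)^2=F\cdot(\beta^*S^+)^2=0$. Therefore
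\[
(S^+)^3-S^3=-F\cdot\alpha^*S\cdot\beta^*S^+=\tfrac12F\cdot(-F)^2>0.
\]

Locally over $Z$ we have $\alpha^*(K_V+S)=\beta^*(K_{V^+}+S^+)+cF$, so $(V^+,S^+)$ is plt. Restrict this equality to a resolution $\hat S$ of the strict transform of $S$. For each divisor $G$ over $S$ we get
\[
a\big(G,S^+,\Diff_{S^+}(0)\big)=a(G,S)+c\ord_G(F|_{\hat S})\geq0.
\]
If $G$ is a curve on $S^+$, the left side is minus its coefficient in the different. Hence the different vanishes and $S^+$ is canonical, which gives (2). If $G\subset S^+$ were a flipped curve and $c>0$, the inequality would be strict. This gives (3).

In (4) the map $S^+\to Z$ is finite, so $S^+$ is the normalization of $f(S)$. This yields $\psi$. The flip is an isomorphism at the generic point of each curve of $S^+$, so $D|_{S^+}=\psi_*(D|_S)$. The last claim is the negativity lemma for $\psi$.
\end{proof}

\section{Curves on quartics with Du Val singularities}\label{sec:DuVal}

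\subsection{Nef anticanonical divisors}

The two-ray game on $X$ may stop exactly at the anticanonical ray, and we treat this case first. For smooth threefolds with nef anticanonical divisor see \cite{BP}. The last step of the proof adapts the argument of Miyaoka and Kawamata for abundance in numerical dimension one \cite{Miy88,Kaw}.

\begin{proposition}\label{prop:nefAnti}
Let $(V,S)$ be a K3 pair with $S$ nef and $S^3=0$. Then $S$ is semiample.
\end{proposition}

\begin{proof}
Suppose that $h^0(V,mS)\geq2$ for some $m$. Then there is an effective $M\sim m'S$, with $m'\geq1$, not containing $S$. For small rational $\epsilon>0$ the pair $(V,S+\epsilon M)$ is plt with nef log canonical divisor $\epsilon m'S$, and log abundance concludes.

Assume then, for a contradiction, that $h^0(V,mS)=1$ for all $m\geq0$. The Weil divisor $N=S|_S$ is nef, hence semiample, and $N^2=0$. By \eqref{eq:res} we have injections
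\begin{equation}\label{eq:inj}
H^0(S,mN)\hookrightarrow H^1\big(V,(m-1)S\big)\qquad(m\geq1).
\end{equation}
Note that $H^i(V,\OO_V)=0$ for $i>0$, since $V$ is rational and klt.

\emph{Case 1: $N\not\equiv0$.} Here $H^2(S,kN)=0$ for $k\geq1$, so by induction $H^2(V,mS)=H^3(V,mS)=0$ for $m\geq0$. It follows that
\[
h^1(V,mS)=-\sum_{k=1}^m\chi(\OO_S(kN)),
\]
which is bounded above by Lemma \ref{lem:mean}. Since $h^0(S,mN)$ is unbounded, this contradicts \eqref{eq:inj}.

\emph{Case 2: $N\equiv0$.} Then $N$ has finite order $m$. Let $T\to S$ be the associated $\ZZ/m$-cover. It is \'etale in codimension $1$, so $T$ has Du Val singularities and $K_T\sim0$. We have $H^1(T,\OO_T)=\bigoplus_{k\bmod m}H^1(S,kN)$. If this vanishes, then $H^1(V,kS)=0$ for all $k\geq0$, against \eqref{eq:inj}. Hence $T$ is an abelian surface.

Near a point of $S$, take the index one cover of $V$ with respect to the divisor $S$. The preimage of $S$ is a Cartier divisor, and it is normal because the pair upstairs is plt. It is therefore the index one cover of $N$, that is, a local branch of $T$. Thus it is smooth, and so is the cover of $V$. This makes $V$ an orbifold near $S$, with $S$ a suborbifold and $T\to S$ an orbifold covering. The covering extends to a tubular neighbourhood. We obtain a complex manifold $U\supset T$ whose quotient by $\ZZ/m$ is a neighbourhood of $S$ in $V$, with
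\[
K_U+T\sim0\qquad\text{and}\qquad\OO_T(T)\cong\OO_T.
\]

Let $T_n$ be the divisor $nT$, viewed as a complex subspace of $U$. We claim that $\OO_{T_n}(T)$ is trivial for all $n\geq1$. Suppose that this holds for $n$. Then the ideal $I\cong\OO_{T_n}(-T)$ of $T$ in $T_{n+1}$ is generated by a global function $s$, which makes $T_{n+1}$ a deformation of $T$ over $\CC[s]/(s^{n+1})$. The Kuranishi family of a complex torus has trivial relative canonical bundle, so $\omega_{T_{n+1}}$ is trivial. By adjunction $\omega_{T_{n+1}}\cong\OO_{T_{n+1}}(nT)$. Thus $\OO_{T_{n+1}}(T)$ is a torsion element in the kernel of $\Pic(T_{n+1})\to\Pic(T)$. This kernel is the vector space $H^1(I)$, and the claim follows.

In particular $H^0(\OO_U(mT)/\OO_U)\to H^0(\OO_T(mT))$ is surjective. Taking invariants, $H^0(\OO_V(mS)/\OO_V)$ surjects onto $H^0(S,mN)\neq0$. As $H^1(V,\OO_V)=0$, we get $h^0(V,mS)\geq2$, a contradiction.
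\end{proof}

\subsection{Existence and termination of anti-flips}

Let $C$ lie on a quartic $\bar S$ with at worst Du Val singularities, and let $S\subset X$ be the strict transform of $\bar S$. Then $S\sim D_4$, and $(X,S)$ is crepant over the plt pair $(\PP^3,\bar S)$. Hence $(X,S)$ is a K3 pair.

\begin{lemma}\label{lem:step}
Let $V$ be an SQM of $X$ such that $(V,S_V)$ is a K3 pair and $D_{t'}$ is ample on $V$ for some $t'>4$. Put
\[
\tau=\min\{t\geq4\mid D_t\in\Nef(V)\},\qquad P=D_\tau|_{S_V},
\]
and suppose that $\tau>4$.
\begin{enumerate}
\item If $\tau$ is rational, then $D_\tau$ is semiample on $V$.
\item If $P^2>0$, then $\tau$ is rational and $D_\tau$ defines a small contraction admitting a crepant $S_V$-flip $V\dashrightarrow V^+$. For small $\epsilon>0$ the class $D_{\tau-\epsilon}$ is ample on $V^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $4<t<t'$ the class $D_t$ is the sum of an ample class and a positive multiple of $S_V$. So it is big, it is positive on all curves not contained in $S_V$, and for rational $t$ its stable base locus lies in $S_V$.

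(1) For $m$ sufficiently divisible we have
\[
H^1(V,mD_\tau-S_V)=H^1(V,K_V+mD_\tau)=0.
\]
So all sections of $mP$ lift to $V$. Since $P$ is semiample, so is $D_\tau$.

(2) As $P$ is big, $D_t|_{S_V}$ is $\QQ$-linearly equivalent to an effective divisor for some rational $t\in(4,\tau)$. It is negative on only finitely many curves. These curves determine $\tau$, which is therefore rational. Let $f\colon V\to Z$ be the contraction given by (1). It is birational and extremal, and $-S_V$ is $f$-ample. It does not contract $S_V$ because $P^2>0$, so it is small.

For $A$ sufficiently ample on $Z$, the system $|S_V+f^*A|$ has a member $M$ not containing $S_V$. For small rational $\delta>0$ the pair $(V,S_V+\delta M)$ is plt, with log canonical divisor $\QQ$-linearly equivalent to $\delta S_V$ over $Z$. Its flip is the required one. Finally, on $V^+$ the class $D_\tau$ is the pullback of an ample class and $D_4$ is ample over $Z$. Hence $D_{\tau-\epsilon}$ is ample.
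\end{proof}

Start from $(X_0,S_0)=(X,S)$ and apply Lemma \ref{lem:step}(2) as long as possible. By Lemma \ref{lem:flip}(2) we obtain K3 pairs $(X_i,S_i)$, anti-flips
\begin{equation}\label{eq:game}
X_0\dashrightarrow X_1\dashrightarrow X_2\dashrightarrow\cdots,
\end{equation}
and thresholds $\tau_0>\tau_1>\dots\geq4$.

\begin{proposition}\label{prop:term}
The sequence \eqref{eq:game} is finite.
\end{proposition}

\begin{proof}
On $X_i$ consider the discriminant
\[
\Delta_i=(H\cdot S_i^2)^2-(H^2\cdot S_i)(S_i^3)
\]
of the Weil divisors $H|_{S_i}$ and $S_i|_{S_i}$. It lies in $(20!)^{-2}\ZZ$, and it is non-negative by the Hodge index theorem. So it suffices to show that $\Delta_{i+1}<\Delta_i$.

Put $D=D_{\tau_i}=(\tau_i-4)H+S$. For $j=i,i+1$ we have
\[
(\tau_i-4)^2\Delta_j=(D\cdot S_j^2)^2-(D^2\cdot S_j)(S_j^3).
\]
A general member of a large multiple of $D$ avoids the flipping and flipped curves. Hence $D\cdot S_j^2$ and $D^2\cdot S_j$ do not depend on $j$, and the latter is positive by construction. Since $S_{i+1}^3>S_i^3$ by Lemma \ref{lem:flip}(1), the discriminant drops.
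\end{proof}

Let $X_n$ be the last term of \eqref{eq:game} and put $P_n=D_{\tau_n}|_{S_n}$. By construction, either $P_n^2=0$, or $P_n^2>0$ and $\tau_n=4$.

\begin{theorem}\label{thm:DuVal}
Let $C$ be a smooth curve on a quartic with at worst Du Val singularities.
\begin{enumerate}
\item If $P_n^2>0$, then $X$ is a Mori Dream Space.
\item If $P_n^2=0$, then $\Movb(X)=\langle H,D_{\tau_n}\rangle=\bigcup_{i=0}^n\Nef(X_i)$, and $X$ is a Mori Dream Space if and only if $\tau_n$ is rational.
\end{enumerate}
In both cases $X$ has finitely many SQMs, their nef cones cover $\Movb(X)$, and $X$ is a Mori Dream Space if and only if $\Movb(X)$ is rational.
\end{theorem}

\begin{proof}
In case (1) the divisor $-K_{X_n}=S_n$ is nef and big. So $X_n$ is a Mori Dream Space, and hence so is $X$.

In case (2) the cones $\Nef(X_i)$ cover $\langle H,D_{\tau_n}\rangle$, and $H$ lies on the boundary of $\Movb(X)$ because it contracts $E$. Suppose that $D_t$ is movable for some $t<\tau_n$. Then $D_t|_{S_n}$ is pseudoeffective, and $P_n$ is a positive combination of this class and an ample one. So $P_n$ is big, which contradicts $P_n^2=0$. This proves the description of $\Movb(X)$, and shows that the $X_i$ are the only SQMs.

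If $\tau_n$ is irrational, then $X$ is not a Mori Dream Space. If it is rational, then $D_{\tau_n}$ is semiample on $X_n$, by Lemma \ref{lem:step}(1) when $\tau_n>4$ and by Proposition \ref{prop:nefAnti} when $\tau_n=4$. The other boundary rays of the cones $\Nef(X_i)$ are semiample by construction.
\end{proof}

\section{Curves on smooth quartics}\label{sec:smooth}

\subsection{Flips given by pencils}

To compute $\tau_n$ on $S$ we need the conclusion of Lemma \ref{lem:flip}(3) for crepant flips, where discrepancies give no information. We show instead that the flipping curves are cut out on $S$ by a second surface, defined in an analytic neighbourhood. Flips of complete intersection curves are also the subject of \cite[Subsection 5.3]{DZ}. Here the second surface has to be constructed, and the threefold may be singular along the curves.

\begin{definition}
An admissible pair $(V,S)$ has the \emph{lifting property} if, for each $v\in S$, every Weil divisor class on the analytic germ $(S,v)$ is the restriction of a $\QQ$-Cartier Weil divisor class on the analytic germ $(V,v)$.
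\end{definition}

This holds trivially when $S$ is smooth.

\begin{proposition}\label{prop:pencil}
Let $(V,S)$ be admissible with the lifting property, and let $V\xrightarrow{f}Z\leftarrow V^+$ be an $S$-flip. Let $\Gamma=f^{-1}(z)$ be a fibre of dimension $1$, with components $\Gamma_j$. Over a small analytic neighbourhood of $z$ the following hold.
\begin{enumerate}
\item There are effective $\QQ$-Cartier Weil divisors $T_j$ with $T_j|_S=\Gamma_j$.
\item There are positive integers $m,a_j$ with $mS\sim\sum a_jT_j$, and $V^+$ is the normalized graph of the map $Z\dashrightarrow\PP^1$ given by this pencil.
\end{enumerate}
Moreover $S^+$ contains no flipped curve, and $(V^+,S^+)$ has the lifting property.
\end{proposition}

\begin{proof}
We shrink $Z$ around $z$ whenever needed. Put $A=-S|_S$. This class is $f$-ample, and $-K_S$ is $f$-nef.

\emph{Step 1: every Weil divisor class on $S$ is the restriction of a $\QQ$-Cartier Weil divisor class on $V$.} As $A$ is $f$-ample, the class is a difference of effective divisors meeting $\Gamma$ in finite sets. So it is enough to extend one such divisor $R$. At each $v\in R\cap\Gamma$, the lifting property and \eqref{eq:res} give a germ $G_v$ of effective $\QQ$-Cartier divisor restricting to $R$. Since $\Gamma\subset S$, this germ meets $\Gamma$ only at $v$. After shrinking $Z$ it is thus a closed divisor in $V$, and $\sum_vG_v$ restricts to $R$.

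\emph{Step 2: $R^1f_*\OO_S(kA)=0$ for $k\geq0$, and $R^1f_*\OO_S(kA+\Gamma_j)=0$ for $k\geq1$.} Let $\pi\colon\tilde S\to S$ be the minimal resolution and $\tilde\Gamma_j$ the strict transform of $\Gamma_j$. Put
\[
\tilde A=\lceil k\pi^*A\rceil=K_{\tilde S}+\lceil\pi^*(kA-K_S)\rceil.
\]
Kawamata--Viehweg vanishing gives $R^1(f\pi)_*\OO(\tilde A)=0$. If $k\geq1$, then $(\tilde A-K_{\tilde S})\cdot\tilde\Gamma_j>0$. So the restriction of $\tilde A+\tilde\Gamma_j$ to $\tilde\Gamma_j$ is the dualizing sheaf twisted by a line bundle of positive degree, and has no $H^1$. Hence $R^1(f\pi)_*\OO(\tilde A+\tilde\Gamma_j)=0$ too. By the Leray spectral sequence, $R^1f_*$ vanishes on $\pi_*\OO(\tilde A)$ and on $\pi_*\OO(\tilde A+\tilde\Gamma_j)$. These are subsheaves of finite colength in $\OO_S(kA)$ and $\OO_S(kA+\Gamma_j)$, which proves the step.

\emph{Step 3: proof of (1).} By Step 1 choose a $\QQ$-Cartier $G_j$ with $G_j|_S\sim\Gamma_j$. By Serre vanishing $R^1f_*\OO_V(G_j-kS)=0$ for $k\gg0$. Descending induction with \eqref{eq:res} and Step 2 gives $R^1f_*\OO_V(G_j-S)=0$. So the equation of $\Gamma_j$ lifts to a section of $\OO_V(G_j)$, and we let $T_j$ be its divisor. Since $T_j$ is $\QQ$-Cartier, $T_j\cap S$ has pure dimension $1$ and equals $\Gamma_j$.

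\emph{Step 4: proof of (2).} The same induction with $0$ in place of $G_j$ gives $R^1f_*\OO_V=0$. By the exponential sequence, a $\QQ$-Cartier divisor of degree $0$ on every $\Gamma_j$ is then $\QQ$-linearly trivial near $\Gamma$. The matrix $(T_j\cdot\Gamma_i)$ is the intersection matrix of $\Gamma$ in $S$, so it is negative definite. Hence $S$ is $\QQ$-linearly equivalent to a unique rational combination of the $T_j$. The coefficients are positive because $S\cdot\Gamma_i<0$ for all $i$.

We obtain a meromorphic function with divisor $mS-\sum a_jT_j$ on $V$. On $Z$ its zeros and poles meet only at $z$. Its normalized graph $V'\to Z$ is therefore an isomorphism away from $z$, and it is small because $V'$ is finite over $Z\times\PP^1$. The fibre of $V'\to\PP^1$ over $0$ is the strict transform of $mS$, which is thus Cartier and ample over $Z$. By uniqueness of flips, $V'=V^+$.

\emph{Step 5: the remaining claims.} The surface $S^+$ lies over $0\in\PP^1$, so it is finite over $Z$ and contains no flipped curve. The divisors $T_j^+$ lie over $\infty$, so they are disjoint from $S^+$.

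By Lemma \ref{lem:flip}(4), $\psi\colon S\to S^+$ contracts $\Gamma$ to the only point $v^+\in S^+$ over $z$. The lifting property has to be checked only at such points. By Step 1, a class on $(S^+,v^+)$ has the form $\psi_*(G|_S)=G^+|_{S^+}$ with $G$ a $\QQ$-Cartier Weil divisor on $V$. As in Step 4, $G\sim_\QQ\sum b_jT_j$ for some rational $b_j$. The $T_j^+$ avoid $v^+$, so $G^+$ is $\QQ$-Cartier at $v^+$.
\end{proof}

\subsection{The criterion}

We identify a smooth quartic $S\supset C$ with its strict transform in $X$. Then $D_t|_S=tH-C$. With $\mu$ as in Theorem \ref{main:1}, this class is pseudoeffective exactly for $t\geq\mu$, and big exactly for $t>\mu$.

\begin{theorem}\label{thm:smooth}
Let $C$ be a smooth curve on a smooth quartic $S$. Then $X$ is a Mori Dream Space if and only if $\mu\leq4$ or $\mu\in\QQ$. If $\mu\geq4$, then $\Movb(X)=\langle H,\mu H-E\rangle$ and $X$ has at most $\rho(S)$ Mori chambers.
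\end{theorem}

\begin{proof}
By Proposition \ref{prop:pencil} and induction, all pairs $(X_i,S_i)$ in \eqref{eq:game} have the lifting property, and the anti-flips induce non-trivial birational morphisms $S_i\to S_{i+1}$. So $n\leq\rho(S)-1$. Let $\psi\colon S\to S_n$ be the composite. The class $D_{\tau_n}$ is negative on all flipping curves, so Lemma \ref{lem:flip}(4) gives
\[
\tau_nH-C\equiv\psi^*P_n+F,
\]
with $F$ effective and $\psi$-exceptional. Thus $\tau_nH-C$ is pseudoeffective, and it is big if and only if $P_n^2>0$. Hence $\mu<4$ in case (1) of Theorem \ref{thm:DuVal}, and $\mu=\tau_n\geq4$ in case (2). All the claims follow from that theorem.
\end{proof}

For instance, if $\NEb(S)$ is rational polyhedral, then the blowup along any smooth curve on $S$ is a Mori Dream Space. In Picard rank $2$ we get the converse of \cite[Theorem 1]{DZ}.

\begin{corollary}\label{cor:Pell}
Let $C$ be a smooth curve on a smooth quartic $S$ with $\Pic(S)=\ZZ H\oplus\ZZ C$. Then $X$ fails to be a Mori Dream Space if and only if \eqref{eq:Pell} holds.
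\end{corollary}

\begin{proof}
We have $4(aH+bC)^2=(4a+db)^2-rb^2$. So $S$ has a non-zero class of square $0$ if and only if $r$ is a square. Since $r\equiv d^2\pmod8$, any solution of $x^2-ry^2=-8$ has $x\equiv\pm dy\pmod4$. So $S$ has a class of square $-2$ if and only if this equation is solvable.

If a class of either kind exists, both rays of $\NEb(S)$ are rational \cite[Theorem 2]{Kov}, and $\mu\in\QQ$. Otherwise $\NEb(S)$ is the closure of the positive cone, and $\mu=\frac14(d+\sqrt r)$ is irrational. In that case $\mu>4$ if and only if $d\geq16$ or $r\geq(16-d)^2$. The last inequality is $64-8d+2g-2\leq0$.
\end{proof}

\section{A blowup with infinitely many Mori chambers}\label{sec:infinite}

Our curve will have a $7$-secant line and a $5$-secant line that meet at a triple point of the quartic. After blowing up this point and flipping the two lines, the exceptional plane becomes a surface $Y$ of Picard rank $3$. We detect the chambers of $X$ on the boundary of $\NEb(Y)$, near an irrational point.

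\subsection{The curve}

\begin{setup}\label{set:curve}
Let $B=\{f_3=0\}\subset\PP^2$ be a smooth cubic and $L$ the class of a line. Choose $p_1\in B$ such that $L|_B-3p_1$ is not torsion, and define $p_2\neq p_1$ by $2p_1+p_2\sim L|_B$. Choose a quartic $\{f_4=0\}$ meeting $B$ in twelve distinct points $p_1,p_2,\dots,p_{12}$. Let
\[
\bar S=\{wf_3+f_4=0\}\subset\PP^3,
\]
where $w$ is the last coordinate. This surface has an ordinary triple point at $o=(0:0:0:1)$.
\end{setup}

The blowup $\tilde S$ of $\bar S$ at $o$ is the blowup of $\PP^2$ at the $p_j$. In particular $\bar S$ is smooth away from $o$. The exceptional curves $e_j$ map to the twelve lines of $\bar S$ through $o$, and the curve over $o$ is the strict transform of $B$. We keep the letter $B$ for all strict transforms of the cubic. On $\tilde S$ we have
\[
H\sim4L-\sum e_j,\qquad B\sim3L-\sum e_j\sim-K_{\tilde S}.
\]

Let $\ell\sim L-e_1-e_2$ be the strict transform of the tangent line to $B$ at $p_1$, and put
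\[
M=B+\ell+(L-e_1)\sim H+(L-2e_1-e_2).
\]
Then $M|_B\sim0$, $M\cdot\ell=0$ and $M^2=2$. The base locus of $|M|$ lies in $B\cup\ell$, so $M$ is nef and big. Hence $H^1(M-B)=H^1(K_{\tilde S}+M)=0$, and some member of $|M|$ is disjoint from $B$. As $\ell$ meets $B$ and $M\cdot\ell=0$, this member is disjoint from $\ell$ too. Thus $|M|$ is base point free.

Let $C$ be a general member of $|H+2M|$, so that
\[
C\sim14L-7e_1-5e_2-3\sum_{j\geq3}e_j\sim5H-2B-4e_1-2e_2.
\]
It is smooth, connected and disjoint from $B$, with $H\cdot C=14$ and $C^2=32$. So it embeds in $\PP^3\setminus\{o\}$ as a curve of degree $14$ and genus $17$. From now on $X$ is the blowup along this curve. The strict transform $S\sim D_4$ of $\bar S$ is isomorphic to $\bar S$.

\begin{lemma}\label{lem:cones}
We have $\Nef(X)=\langle H,D_7\rangle$, $\Mov(X)=\langle H,D_5\rangle$ and $\Eff(X)=\langle E,D_4\rangle$.
\end{lemma}

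\begin{proof}
The pullback of $D_t$ to $\tilde S$ is $(t-5)H+2B+4e_1+2e_2$. Its degrees on $B,e_1,e_2$ are $0,t-7,t-5$. Since $D_t=(t-4)H+S$, it follows that $D_t$ is nef exactly for $t\geq7$.

The curves $B,e_1,e_2$ have negative definite intersection matrix. So $D_5|_S$ is effective but not big, and $D_t|_S$ is not pseudoeffective for $t<5$. Hence every effective divisor of class $aH-bE$ with $b>0$ and $a<5b$ contains $S$. Subtracting $S$ repeatedly gives the effective cone. Finally $H^1(X,D_5-S)=H^1(X,H)=0$, so $|D_5|=|H+S|$ has a member not containing $S$ and is movable.
\end{proof}

\subsection{An auxiliary threefold}

Let $X'\to X$ be the blowup at $o$, with exceptional divisor $Y'\cong\PP^2$, and let $S'\cong\tilde S$ be the strict transform of $S$. The smooth surfaces $S'$ and $Y'$ meet transversally along $B$, and
\[
S'\sim4H-E-3Y',\qquad K_{X'}+S'+Y'\sim0.
\]
The class $\Lambda=H-Y'$ defines the projection $X'\to\PP^2$ from $o$. The classes $S',Y',\Lambda$ form a basis of $N^1(X')$. We have $Y'\cdot e_j=1$ and $S'\cdot e_j=-k_j$, where $k_j=C\cdot e_j-1$. Thus
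\[
k_1=6,\qquad k_2=4,\qquad k_j=2\ \text{ for }j\geq3.
\]

\begin{lemma}\label{lem:W}
The curves $e_1$ and $e_2$ can be flipped over $\PP^2$, giving a projective $\QQ$-factorial threefold $W$. The strict transforms $S_W$ and $Y$ of $S'$ and $Y'$ have the following properties.
\begin{enumerate}
\item $S_W$ is obtained from $\tilde S$ by contracting $e_1$ and $e_2$.
\item $Y$ is the blowup of $\PP^2$ along ideals $(s,u^{k_i})$ at $p_i$, $i=1,2$, where $s,u$ are local coordinates with $B=\{s=0\}$. The pair $(W,Y)$ is admissible.
\item Let $E_1,E_2\subset Y$ be the exceptional curves. Then $\Lambda|_Y=L$,
\[
S_W|_Y=B\sim3L-6E_1-4E_2\sim-K_Y,\qquad -Y|_Y\equiv L-E_1-E_2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call a curve \emph{vertical} if it maps to a point of $\PP^2$. For $c>0$ the divisor $S'+cY'$ is positive on each vertical curve not contained in $S'\cup Y'$, since such a curve cannot be trivial against a basis of $N^1$. The vertical curves in $S'\cup Y'$ are the $e_j$. So $S'+6Y'$ is nef over $\PP^2$, and $e_1$ is the only vertical curve on which it vanishes. As $(K_{X'}+S')\cdot e_1=-1$, we can contract $e_1$ and perform a negative $S'$-flip. The flipped curves are negative against $Y'$, hence positive against $S'+4Y'$. The same argument with $S'+4Y'$ now flips $e_2$. Part (1) follows from Lemma \ref{lem:flip}.

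Both flips are crepant for $K_{X'}+S'+Y'$, and the flipping curves contain no stratum of $S'+Y'$. So $(W,S_W+Y)$ is dlt. Hence $(W,Y)$ is plt and $Y$ is normal.

Apply Proposition \ref{prop:pencil} to the flip of $e_i$. Near $e_i$ it gives a divisor $T$ with $T|_{S'}=e_i$. Thus $T\cdot e_i=-1$, and the flip is given by the pencil spanned by $mS'$ and $mk_iT$. Since $Y'$ meets $e_i$ transversally at $p_i$, local equations $s$ of $S'$ and $u$ of $T$ are coordinates on $Y'$. Therefore $Y$ is, near $p_i$, the normalized graph of $(s^m:u^{mk_i})$. This is the blowup of $(s,u^{k_i})$.

From the two charts of this blowup one sees that $Y$ has one $A_{k_i-1}$ point on each $E_i$ and is smooth elsewhere, in particular along $B$. One also finds $E_i^2=-1/k_i$, $E_i|_B=p_i$, and $B\sim3L-6E_1-4E_2\sim-K_Y$. The flipped curves are the $E_i$, and they do not lie in $S_W$. Hence $S_W|_Y=B$, and adjunction gives $K_Y+\Diff_Y(0)+B\sim_\QQ0$. So the different vanishes, which proves (2).

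Finally, $S_W+k_iY$ is trivial on $E_i$, so $Y\cdot E_i=-1/k_i$. As $Y'|_{Y'}=-L$, this determines $Y|_Y$.
\end{proof}

On $Y$ put $A=L-E_1-E_2$ and $Q=L-2E_1-E_2$. On $W$ consider the classes
\[
D(x,y)=D_{5+x}-(2+x-y)Y=S_W+(1+x)\Lambda+(2+y)Y.
\]
By Lemma \ref{lem:W} and the relation $5H-C-2B\sim4e_1+2e_2$, their restrictions are
\begin{equation}\label{eq:restr}
D(x,y)|_{S_W}\equiv xL+yB,\qquad D(x,y)|_Y\equiv P(x,y):=2Q+xL-yA.
\end{equation}

\subsection{The cone of curves of $Y$}

On $Y$ we have $B^2=-1$ and $P(x,y)\cdot B=3x-y$. The plane $B^\perp$ has basis $Q$, $L-3A$, and
\[
\big(2aQ+b(L-3A)\big)^2=\tfrac13a^2-ab+\tfrac14b^2.
\]
This form has discriminant $\frac23$, so $B^\perp$ contains no non-zero rational isotropic class.

\begin{lemma}\label{lem:Y}
\leavevmode
\begin{enumerate}
\item Every irreducible curve $G\neq B$ with $G^2<0$ meets $B$.
\item Every class $\zeta\in B^\perp$ with $\zeta^2\geq0$ and $\zeta\cdot L>0$ is nef. In particular $Q$ is nef.
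\item If $P$ is nef and $P\cdot B>0$, then $K_Y$ is negative on all non-zero classes of $\NEb(Y)\cap P^\perp$.
\item Let $\psi\colon Y\to Y_1$ be a non-trivial birational morphism to a projective surface with Du Val singularities. If $\psi$ does not contract $B$, then $-K_{Y_1}$ is ample.
\item Two irreducible curves other than $B$ that span a negative definite plane are disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Adjunction on the minimal resolution shows that an irreducible curve $G$ on a surface with Du Val singularities satisfies
\begin{equation}\label{eq:adj}
G^2\geq-K\cdot G-2.
\end{equation}

(1) Suppose that $G\sim aL-b_1E_1-b_2E_2$ is disjoint from $B$. Then $aL|_B\sim b_1p_1+b_2p_2$, that is, $(a-b_2)L|_B\sim(b_1-2b_2)p_1$. Comparing degrees, this reads $(a-b_2)(L|_B-3p_1)\sim0$. By the choice of $p_1$ we get $b_2=a$ and $b_1=2a$. So $G\sim aQ$, and $G^2=a^2/12$ is not negative.

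(2) For $G$ as in (1), consider the effective class $G'=G+(B\cdot G)B\in B^\perp$. By \eqref{eq:adj} and $B\cdot G\geq1$ we have $G'^2=G^2+(B\cdot G)^2\geq0$. Since $G'$ is rational, in fact $G'^2>0$. The Hodge index theorem gives $\zeta\cdot G=\zeta\cdot G'\geq0$. It also shows that $\zeta$ is non-negative on curves of non-negative square.

(3) Let $\gamma$ span an extremal ray of $\NEb(Y)\cap P^\perp$. If $\gamma^2\geq0$, then $\gamma$ is a positive multiple of $P$ by the Hodge index theorem. If $\gamma^2<0$, then the ray is spanned by an irreducible curve \cite[Lemma 1.22]{KM}. This curve is not $B$, so (1) applies. In both cases $B\cdot\gamma>0$.

(4) Let $G$ be a contracted curve. Then $\psi_*G'$ is a multiple of $\psi_*B$, and $(\psi_*G')^2\geq G'^2>0$. So the irreducible curve $\psi_*B\sim-K_{Y_1}$ has positive square. A curve on which it has degree $0$ would be disjoint from it and of negative square. The strict transform of that curve would contradict (1).

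(5) Call the curves $G_1,G_2$. By (1), $G_1$ spans a $K_Y$-negative extremal ray. Its contraction $Y_1$ has Du Val singularities, so $K_{Y_1}$ is Cartier. If $G_2$ meets $G_1$, then $-K_{Y_1}\cdot G_2>-K_Y\cdot G_2\geq1$. By \eqref{eq:adj} the image of $G_2$ then has non-negative square, contradicting negative definiteness.
\end{proof}

For $x>0$ the class $P(x,0)=2Q+xL$ is ample, since $Q$ is nef and positive on $E_1$ and $E_2$. Define
\[
\eta(x)=\max\{y\mid P(x,y)\in\NEb(Y)\}.
\]
This is finite because $P(x,y)\cdot L=2+x-y$. The function $\eta$ is concave, hence continuous on $(0,\infty)$. Let
\[
x_0=2-\tfrac23\sqrt6\in(0,1)
\]
be the smaller root of $\frac13-x+\frac14x^2$.

\begin{lemma}\label{lem:eta}
We have $\eta(x_0)=3x_0$, and $\eta(x)<3x$ for $x>x_0$. Consequently there is no interval $(x_0,x_0+\epsilon)$ on which $\eta$ is an affine function with rational coefficients.
\end{lemma}

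\begin{proof}
The class $\xi=P(x_0,3x_0)=2Q+x_0(L-3A)$ lies in $B^\perp$ and has $\xi^2=0$ and $\xi\cdot L=2-2x_0>0$. So it is nef by Lemma \ref{lem:Y}(2). Since $Q^2>0$ we have $\xi\cdot Q>0$, and expanding $\xi^2=0$ gives $0<\xi\cdot L<3\,\xi\cdot A$. If $P(x,y)$ is pseudoeffective, then
\[
0\leq\xi\cdot P(x,y)=(x-x_0)\,\xi\cdot L-(y-3x_0)\,\xi\cdot A.
\]
This proves the first two claims. For the last, $x_0$ is irrational, so $3x$ is the only affine function with rational coefficients that takes the value $3x_0$ at $x_0$.
\end{proof}

\subsection{The chambers}

Let $V$ be an SQM of $X$. Pull $D_{5+x}$ back from $V$ to a common resolution of $V$ and $W$, and push it down to $W$. The only divisor of $W$ that is exceptional over $V$ is $Y$. So the result is $D(x,\lambda_V(x))$, where $\lambda_V$ is an affine function with rational coefficients.

\begin{proposition}\label{prop:models}
For every rational $x>x_0$ there is an SQM $V_x$ of $X$ on which $D_{5+x}$ is semiample and contracts no divisor, and such that
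\[
\lambda_{V_x}(x)=\eta(x).
\]
The $V_x$ can be chosen so that only finitely many occur as $x$ ranges over any compact subinterval of $(x_0,\infty)$.
\end{proposition}

\begin{proof}
A positive combination of $S_W$, $\Lambda$ and $Y$ is nef as soon as its restrictions to $S_W$ and $Y$ are ample. This condition is open, so such a class is ample. On $S_W$ we have $B^2=-1$, and $xL+yB$ is ample for $0<y<3x$. By \eqref{eq:restr}, $D(x,y_0)$ is therefore ample on $W$ for small $y_0>0$.

We now increase $y$. Starting from $(W_0,Y_0)=(W,Y)$, suppose that $i$ negative $Y$-flips have produced an admissible pair $(W_i,Y_i)$, a birational morphism $\psi_i\colon Y\to Y_i$ not contracting $B$, and a number $y_i$, such that $D(x,y_i)$ is ample on $W_i$ and
\begin{equation}\label{eq:zar}
P(x,y)-\psi_i^*\big(D(x,y)|_{Y_i}\big)\ \text{ is effective and $\psi_i$-exceptional for }y\geq y_i.
\end{equation}
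Let $y'$ be the largest $y$ for which $D(x,y)$ is nef on $W_i$. By \eqref{eq:zar} and Lemma \ref{lem:eta} we have $y'\leq\eta(x)<3x$. Let $\mathcal F$ be the face of $\NEb(W_i)$ orthogonal to $D(x,y')$.

Since $D(x,y')=D(x,y_i)+(y'-y_i)Y_i$, the non-zero classes of $\mathcal F$ are negative against $Y_i$. Now $\NEb(W_i)$ is the sum of its $Y_i$-non-negative part and the image of $\NEb(Y_i)$. So $\mathcal F$ is the image of the face of $\NEb(Y_i)$ orthogonal to $D(x,y')|_{Y_i}$. The class $K_{Y_i}=(K_{W_i}+Y_i)|_{Y_i}$ is negative on that face, by Lemma \ref{lem:Y}(3) if $i=0$ and by Lemma \ref{lem:Y}(4) if $i\geq1$. By the cone and contraction theorems, $y'$ is rational and there is a contraction $f\colon W_i\to Z$ of $\mathcal F$. It is birational with exceptional locus in $Y_i$, and $D(x,y')$ is the pullback of an ample class.

Suppose that $f$ is small. The contracted curves differ from $B$ and have negative definite intersection matrix on $Y_i$. As $\rho(Y_i)\leq3-i$, there is only one of them, or else $i=0$ and there are two. In the second case they are disjoint by Lemma \ref{lem:Y}(5). So, Zariski locally over $Z$, the morphism $f$ is an extremal flipping contraction of $(W_i,Y_i)$, and $K_{W_i}+Y_i\sim_\QQ cY_i$ with $c>0$. The local flips glue to a negative $Y_i$-flip $W_i\dashrightarrow W_{i+1}$. By Lemma \ref{lem:flip}, the inductive hypotheses hold for $W_{i+1}$ with $y_{i+1}$ slightly larger than $y'$.

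The Picard rank of $Y_i$ drops at each flip. So after at most two flips, $f$ contracts $Y_i$. Then $D(x,y')|_{Y_i}$ is not big. By \eqref{eq:zar}, $P(x,y')$ is pseudoeffective and not big. As $P(x,0)$ is ample, this forces $y'=\eta(x)$. The variety $Z$ is isomorphic to $X$ in codimension $1$, and $D_{5+x}$ is ample on it with pullback $D(x,\eta(x))$. For small $\epsilon>0$ the pair $(W_i,(1-\epsilon)Y_i)$ is klt and log Fano over $Z$, so $Z$ underlies a klt pair. We take $V_x$ to be a small $\QQ$-factorialization of $Z$, fixed once and for all for each $Z$.

It remains to prove finiteness when $x$ ranges over a compact interval $I\subset(x_0,\infty)$. Suppose that infinitely many extremal rays of $\NEb(Y)$ occur in the faces of the first step. Passing to a subsequence, they converge to a ray orthogonal to a nef class $P(x,y)$ with $x\in I$ and $0\leq y\leq\eta(x)<3x$. This ray is $K_Y$-negative by Lemma \ref{lem:Y}(3), which contradicts the discreteness statement of the cone theorem. So the first step has finitely many outcomes. The same holds for the later steps, because $-K_{Y_i}$ is then ample and $\NEb(Y_i)$ is polyhedral.
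\end{proof}

\begin{theorem}\label{thm:infinite}
Let $X$ be the blowup along the curve $C$ constructed from Setup \ref{set:curve}. There are rational numbers $7=t_1>t_2>\cdots$ converging to $7-\frac23\sqrt6$, and an infinite sequence of anti-flips
\[
X=X_0\dashrightarrow X_1\dashrightarrow X_2\dashrightarrow\cdots,
\]
such that $\Nef(X_k)=\langle D_{t_k},D_{t_{k+1}}\rangle$ for all $k\geq1$. In particular $X$ has infinitely many Mori chambers and is not a Mori Dream Space.
\end{theorem}

\begin{proof}
Put $t_\infty=5+x_0=7-\frac23\sqrt6$. Nef cones are closed, so by Proposition \ref{prop:models} the classes $D_t$ with $t$ in a compact subinterval of $(t_\infty,\infty)$ are covered by finitely many Mori chambers. The chambers meeting $\{D_t\mid t>t_\infty\}$ therefore form a chain $\Nef(X_0),\Nef(X_1),\dots$, with $X_0=X$ and with walls at $7=t_1>t_2>\cdots$.

Suppose that one of them, say $\Nef(V)$, contains $D_{5+x}$ for all $x$ in an interval $(x_0,x_0+\epsilon)$. These classes are ample on $V$, so $V_x=V$ for all rational $x$ in the interval. By continuity $\eta=\lambda_V$ on the interval, contradicting Lemma \ref{lem:eta}. Hence the chain is infinite and $t_k\to t_\infty$.

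Consider the pullbacks of $D_t$ from $X_{k-1}$ and from $X_k$ to a common resolution. They differ by an exceptional divisor whose coefficients are affine functions of $t$ defined over $\QQ$. This divisor is not identically zero, since the two nef cones differ. It vanishes at $t=t_k$ by the negativity lemma, since $D_{t_k}$ is nef on both models. So $t_k$ is rational.

The model $V_{t_k-5}$ is one of $X_{k-1}$ and $X_k$. As the two pullbacks agree, $D_{t_k}$ is semiample on both, and it defines small contractions to the same variety. Thus $X_{k-1}\dashrightarrow X_k$ is a flip. The flipping curves are trivial against $D_{t_k}$ and positive against $D_t$ for $t>t_k$. They are therefore negative against $D_4=-K$, so the map is an anti-flip.
\end{proof}

\begin{remark}
Examples of arbitrarily large degree follow. Let $\varphi\colon\PP^3\to\PP^3$ be a finite morphism given by forms of degree $n$, followed by a general linear automorphism. Then $\varphi^{-1}(C)$ is a curve of degree $14n^2$. It is smooth by Kleiman's transversality theorem and connected by the Fulton--Hansen theorem. Its blowup $\hat X$ is finite over $X$, and pullback identifies $N^1(X)$ with $N^1(\hat X)$. The normalizations of the $X_k$ in the function field of $\hat X$ are therefore SQMs of $\hat X$, and their nef cones are pairwise distinct.
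\end{remark}

\begin{thebibliography}{BCHM10}

\bibitem[APZ24]{APZ} C. Araujo, D. Paiva and S. Zikas, \emph{On Gizatullin's problem for quartic surfaces of Picard rank $2$}, arXiv:2410.08415.

\bibitem[BCHM10]{BCHM} C. Birkar, P. Cascini, C. D. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[BL12]{BL} J. Blanc and S. Lamy, \emph{Weak Fano threefolds obtained by blowing-up a space curve and construction of Sarkisov links}, Proc. Lond. Math. Soc. 105 (2012), 1047--1075.

\bibitem[BP04]{BP} T. Bauer and T. Peternell, \emph{Nef reduction and anticanonical bundles}, Asian J. Math. 8 (2004), 315--352.

\bibitem[DGZ25]{DZ} T. Duarte Guerreiro and S. Zikas, \emph{On Mori dreamness of blowups along space curves}, arXiv:2509.10148.

\bibitem[Fuj07]{Fuj} O. Fujino, \emph{Special termination and reduction to pl flips}, in: Flips for 3-folds and 4-folds, Oxford Univ. Press, 2007, 63--75.

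\bibitem[HK00]{HK} Y. Hu and S. Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. 48 (2000), 331--348.

\bibitem[HT10]{HT} B. Hassett and Y. Tschinkel, \emph{Flops on holomorphic symplectic fourfolds and determinantal cubic hypersurfaces}, J. Inst. Math. Jussieu 9 (2010), 125--153.

\bibitem[Huy16]{Huy} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Univ. Press, 2016.

\bibitem[Kaw92]{Kaw} Y. Kawamata, \emph{Abundance theorem for minimal threefolds}, Invent. Math. 108 (1992), 229--246.

\bibitem[KM98]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[KMM94]{KMM} S. Keel, K. Matsuki and J. McKernan, \emph{Log abundance theorem for threefolds}, Duke Math. J. 75 (1994), 99--119; corrections, ibid. 122 (2004), 625--630.

\bibitem[Kov94]{Kov} S. J. Kov\'acs, \emph{The cone of curves of a K3 surface}, Math. Ann. 300 (1994), 681--691.

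\bibitem[K\"ur03]{Kur} A. K\"uronya, \emph{A divisorial valuation with irrational volume}, J. Algebra 262 (2003), 413--423.

\bibitem[Miy84]{Miy84} Y. Miyaoka, \emph{The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. 268 (1984), 159--171.

\bibitem[Miy88]{Miy88} Y. Miyaoka, \emph{Abundance conjecture for 3-folds: case $\nu=1$}, Compositio Math. 68 (1988), 203--220.

\bibitem[Ogu14]{Ogu} K. Oguiso, \emph{Automorphism groups of Calabi--Yau manifolds of Picard number 2}, J. Algebraic Geom. 23 (2014), 775--795.

\bibitem[Zik23]{Zik} S. Zikas, \emph{Sarkisov links with centre space curves on smooth cubic surfaces}, Publ. Mat. 67 (2023), 481--513.

\end{thebibliography}

\end{document}
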